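\documentclass[12pt, a4paper, leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[Sharp exponential integrability on arbitrary domains]{Sharp exponential integrability and Hausdorff content on arbitrary domains}
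\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{capacity, Choquet integral, exponential integrability, Hausdorff content, Moser inequality, non-smooth domain, Sobolev--Poincar\'e inequality}
\subjclass[2020]{46E35 (26D10, 28A25, 30C35, 31C15)}

\begin{abstract}
We characterise the bounded domains in $\Rn$ on which Moser's inequality without boundary conditions holds with a given constant. Nothing is assumed about the regularity or the topology of the domain, and the critical constant is included. The criterion is an estimate for pairs of points. It is also equivalent to exponential integrability with respect to the Hausdorff content of any dimension, with a constant proportional to the dimension. For a simply connected plane domain it means that the Riemann map is H\"older continuous with a prescribed exponent. As applications we find the optimal exponential inequality on $s$-John domains, $s>1$, and characterise all bounded Sobolev--Poincar\'e domains for $n-1<p<n$.
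\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a bounded domain in $\Rn$, $n\ge 2$, and fix a ball $B$ with $6B\subset D$. For $1<p<\infty$ and $E\subset D$ we set
\begin{equation}\label{eq:cap}
\capa_p(E):=\inf_u\int_D|\nabla u|^p\,dx,\qquad R_p(E):=\capa_p(E)^{-\frac1{p-1}},
\end{equation}
where $u$ runs over the locally Lipschitz functions on $D$ with $u=0$ on $B$ and $u\ge1$ on $E$. We call $R_p(E)$ the resistance of $E$. For $x,y\in D$, let $R_p(x,y)$ be the supremum of the resistances of the paths that join $x$ to $y$ in $D$. The function $R_n(x,y)^{1-n}$ is a conformal invariant of the pair $(D,B)$, and a variant of the modulus metric \cite{Vu}. We prove that it decides exactly which exponential integrability estimates hold on $D$, both for the Lebesgue measure and for the Hausdorff contents $\Ha^{\beta(\cdot)}_\infty$ of constant or variable dimension.

Throughout the paper $A\subset D$ is a fixed measurable set with $|A|>0$, for example $D$ itself, and $u_A$ is the average of $u$ over $A$.

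\begin{theorem}\label{thm:main}
Let $D$ be any bounded domain in $\Rn$, $n\ge2$, and let $\kappa>0$. The following conditions are equivalent. In {\rm(a)--(c)} the estimate is required for all $u\in L^1_n(D)$ with $\|\nabla u\|_{L^n(D)}\le1$, with $c$ independent of $u$.
\begin{enumerate}
\item[(a)] Moser's inequality holds with the constant $n\kappa$:
\[
\int_D\exp\big(n\kappa|u-u_A|^{\frac n{n-1}}\big)\,dx\le c.
\]
\item[(b)] For some $\beta\in(0,n]$ and all $t>0$,
\[
\Ha^\beta_\infty(\{x\in D:|u(x)-u_A|>t\})\le c\exp\big(-\beta\kappa t^{\frac n{n-1}}\big).
\]
\item[(c)] For every $\log$-H\"older continuous $\beta:\Rn\to(0,n]$ with $\inf\beta>0$,
\[
\int_D\exp\big(\beta(x)\kappa|u(x)-u_A|^{\frac n{n-1}}\big)\,d\Ha^{\beta(\cdot)}_\infty\le c.
\]
\item[(d)] There is a constant $c$ such that
\[
|x-y|\le c\,e^{-\kappa R_n(x,y)}\quad\text{for all }x,y\in D.
\]
\end{enumerate}
\end{theorem}

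The number $\kappa$ is the same in all four conditions. Hence the theorem identifies the best constant on every bounded domain, and it also tells whether the inequality holds at that constant.

Exponential integrability on domains with a cone condition is due to Trudinger \cite{Tr}. Moser \cite{Mo} found the best constant for functions with zero boundary values. Without boundary conditions the best constant was found by Chang and Yang \cite{CY} for piecewise smooth plane domains, and by Cianchi \cite{C1} for $C^{1,\alpha}$ domains in $\Rn$, possibly with finitely many conical points. Cianchi \cite{C2} also proved sharp inequalities on regular domains for measures with a ball growth condition. Mart\'inez and Spector \cite{MS} proved exponential estimates for Riesz potentials in terms of the Hausdorff content. Harjulehto and Hurri-Syrj\"anen \cite{HH} extended these to variable order and dimension and applied them to domains of John type, with unspecified constants. Their paper is our starting point. Theorem~\ref{thm:main} shows that the passage from measure to content needs no geometric hypothesis and loses nothing in the constant.

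Two kinds of criteria for exponential integrability were known. Maz'ya's criterion \cite{Ma1,Ma2} applies to every domain, but it compares measure and capacity for all compact sets. The quasihyperbolic boundary condition implies (a) for some $\kappa$, by Smith and Stegenga \cite{SS}, and Buckley and Koskela \cite{BK2} proved the converse for domains with a slice property. Koskela, Onninen and Tyson \cite{KOT} derived an estimate of the form (d), for some $\kappa$, from the same boundary condition. Thus (d) replaces the quasihyperbolic condition when the slice property is dropped, and it keeps track of the constant as well. In the plane it has a classical meaning.

\begin{corollary}\label{cor:plane}
Let $\varphi$ be a conformal map of the unit disc onto a bounded domain $D$, let $0<\beta\le2$ and let $a>0$. Then
\[
\sup_{\|\nabla u\|_{L^2(D)}\le1}\int_D\exp\big(a|u-u_D|^2\big)\,d\Ha^\beta_\infty<\infty
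\]
if and only if $\varphi$ is H\"older continuous with exponent $a/(\pi\beta)$. In particular, Moser's inequality for the Lebesgue measure holds with the constant $a$ if and only if $\varphi$ is H\"older continuous with exponent $a/(2\pi)$.
\end{corollary}

The implication from (d) to (c) is valid for every $p\ge n$. This leads to the optimal inequality on $s$-John domains, see Definition~\ref{def:john}. We write $\omega_k$ for the volume of the unit ball of $\R^k$.

\begin{theorem}\label{thm:sjohn}
Let $s>1$ and let $D\subset\Rn$ be an $s$-John domain with constant $\lambda$. Put
\[
p:=s(n-1)+1,\qquad \kappa:=\big(\omega_{n-1}\lambda^{n-1}\big)^{\frac1{p-1}}.
\]
For every $\beta(\cdot)$ as in Theorem~\ref{thm:main}{\rm(c)} there is a constant $c$ such that
\[
\int_D\exp\big(\beta(x)\kappa|u(x)-u_A|^{\frac p{p-1}}\big)\,d\Ha^{\beta(\cdot)}_\infty\le c
\]
for all $u\in L^1_p(D)$ with $\|\nabla u\|_{L^p(D)}\le1$. In this class of domains the exponent $p$, the power $p/(p-1)$ and the number $\kappa$ are optimal for every constant $\beta\in(0,n]$.
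\end{theorem}

In \cite[Corollary 1.3]{HH} it is assumed that $s<n/(n-1)$ and $\beta=s(n-1)$. For $s>1$ that result needs the larger exponent $n/(n-s(n-1))$ and gives the smaller power $n/(s(n-1))$. Sharp estimates on $s$-John domains for $p<s(n-1)+1$ are in \cite{HaK,KM,Guo}.

We also characterise, for $n-1<p<n$, all bounded domains that support the Sobolev--Poincar\'e inequality with the exponent $np/(n-p)$, see Theorem~\ref{thm:SP}. Under a separation property these are the John domains, by Buckley and Koskela \cite{BK1}. In this paper the exponents $p$ and $s$ are constant, and only the dimension of the content varies.

Section 2 fixes the notation. Section 3 contains the main new tool, Theorem~\ref{thm:dec}, which breaks an arbitrary set into connected pieces with almost no loss of resistance. Theorem~\ref{thm:main} is proved in Section 4. Plane domains, $s$-John domains and the Sobolev--Poincar\'e inequality are treated in Section 5.

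\section{Notations}

We write $B=B(x_0,r_0)$, $p'=p/(p-1)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(D)}$. Balls are open. A \emph{path} is a continuous image of a compact interval. The letter $c$ denotes constants that may depend on the fixed data, such as $D$, $A$, $B$, $p$, $\kappa$ and $\beta$, but not on the functions and sets being estimated. The space $L^1_p(D)$ consists of those $u\in W^{1,1}_{\rm loc}(D)$ for which $\|\nabla u\|_p<\infty$. Its locally Lipschitz members that vanish on $B$ form the class $\F$.

For $\beta:\Rn\to(0,n]$ we use the content from \cite[Definition 4.1]{HH} and its Choquet integral,
\begin{gather*}
\Ha^{\beta(\cdot)}_\infty(E):=\inf\Big\{\sum_i r_i^{\beta(x_i)}:E\subset\bigcup_iB(x_i,r_i)\Big\},\\
\int_D f\,d\Ha^{\beta(\cdot)}_\infty:=\int_0^\infty\Ha^{\beta(\cdot)}_\infty(\{x\in D:f(x)>t\})\,dt .
\end{gather*}
The content is subadditive, so the integral of a maximum of functions is at most the sum of their integrals. The function $\beta$ is \emph{$\log$-H\"older continuous} if $|\beta(x)-\beta(y)|\le c/\log(e+1/|x-y|)$ for $x\neq y$. The content $\Ha^n_\infty$ is comparable to the Lebesgue outer measure, and for constant $\beta$
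\begin{equation}\label{eq:leb}
|E|\le\omega_n\Ha^\beta_\infty(E)^{n/\beta}.
\end{equation}

Sobolev functions are identified with their precise representatives. For $u\in L^1_p(D)$ there are $u_k\in C^\infty(D)$ such that $u_k-u\to0$ in $W^{1,p}(D)$ and point-wise outside a set of Hausdorff dimension at most $(n-p)_+$, see \cite{AH,Ma2}. For constant $\beta$, Fatou's lemma holds for the Choquet integral up to a multiplicative constant, see \cite{Ad}. Therefore it is enough to prove our estimates with constant $\beta>(n-p)_+$ for locally Lipschitz functions.

The following covering argument is standard, compare \cite{HeK}.

\begin{lemma}\label{lem:point}
Let $K$ be a path with $\delta:=\diam K>0$, and let $\nu$ be a finite Borel measure on $\Rn$. There is $x\in K$ such that $\nu(B(x,r))\le20\,\nu(\Rn)\,r/\delta$ for all $r>0$.
\end{lemma}

\begin{proof}
Otherwise the $5r$-covering lemma gives disjoint balls $B(x_i,r_i)$ which violate the inequality and satisfy $K\subset\bigcup_iB(x_i,5r_i)$. Then $\sum_ir_i\le\delta/20$. Since $K$ is connected, $\delta\le10\sum_ir_i\le\delta/2$, a contradiction.
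\end{proof}

\section{Capacitary estimates}

We fix $1<p<\infty$ and write $R=R_p$. Larger sets have smaller resistance, and $R(\emptyset)=\infty$. If $E$ contains a ball, then $R(E)<\infty$, by the Poincar\'e inequality along a finite chain of balls. Since $D$ is connected, $\|\nabla v\|_p>0$ for every non-zero $v\in\F$.

The first lemma is the classical law for resistances in series.

\begin{lemma}\label{lem:series}
Let $0\le v\in\F$, and let $v\ge t>0$ on a non-empty set $E$. Then
\[
R(E)\ge R(\{v>0\})+\big(t/\|\nabla v\|_p\big)^{p'}.
\]
\end{lemma}

\begin{proof}
If $R(\{v>0\})=0$, we use $v/t$ in \eqref{eq:cap}. Otherwise let $u\in\F$ satisfy $u=1$ on $\{v>0\}$; by truncation such functions suffice to compute $R(\{v>0\})$. Put $a=\|\nabla u\|_p^{-p'}$, $b=(t/\|\nabla v\|_p)^{p'}$ and $w=au+bv/t$. At almost every point $\nabla u=0$ or $\nabla v=0$. Hence $\|\nabla w\|_p^p=a+b$. Since $w\ge a+b$ on $E$, we get $R(E)\ge a+b$, and we take the supremum over $u$.
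\end{proof}

Conversely, a layer of prescribed resistance can be split off.

\begin{lemma}\label{lem:split}
Let $E\ne\emptyset$ and $0<\tau<T<R(E)$. There is $v\in\F$ such that $0\le v\le1$, $v=1$ in a neighbourhood of $E$, and
\[
\|\nabla v\|_p^{-p'}=\tau,\qquad R(\{v>0\})>T-\tau .
\]
\end{lemma}

\begin{proof}
We multiply a test function by a number slightly larger than one and truncate it. This gives $u\in\F$ with $0\le u\le1$, $u=1$ near $E$, and $\|\nabla u\|_p^{-p'}>T$. For $0\le t<1$ put
\[
v_t=\frac{(u-t)_+}{1-t},\qquad f(t)=\|\nabla v_t\|_p^{-p'},\qquad\psi(t)=R(\{u>t\}).
\]
The function $f$ is continuous, because $\nabla u=0$ almost everywhere on each level set. The function $\psi$ is non-decreasing, and it is bounded because $\{u=1\}$ contains a ball. Lemma~\ref{lem:series} gives $\psi(\frac{1+t}2)\ge\psi(t)+2^{-p'}f(t)$, so $f(t)\to0$ as $t\to1$. As $f(0)>\tau$, there is $t\in(0,1)$ with $f(t)=\tau$.

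Let $v=v_t$ and $a=(t/\|\nabla\min\{u,t\}\|_p)^{p'}$. Then $R(\{v>0\})\ge a$, and by H\"older's inequality
\[
1=a^{1/p'}\|\nabla\min\{u,t\}\|_p+\tau^{1/p'}\|\nabla(u-t)_+\|_p\le(a+\tau)^{1/p'}\|\nabla u\|_p.
\]
Thus $a+\tau>T$.
\end{proof}

We now decompose an arbitrary set. The proof is an iteration of De Giorgi type, carried out along the nested components of the level sets of $v$.

\begin{theorem}\label{thm:dec}
Let $N>p-1$, $E\ne\emptyset$ and $0<\tau<T<R(E)$. Then $E$ can be covered by pairwise disjoint subdomains $U_i$ of $D$ such that $R(U_i)>T-\tau$ and
\[
\sum_i\Big(\frac{\tau}{R(U_i)-T+\tau}\Big)^N\le C,
\]
where $C$ depends only on $p$ and $N$.
\end{theorem}

\begin{proof}
Take $v$ from Lemma~\ref{lem:split}. Then $d\nu=\tau^{p-1}|\nabla v|^p\,dx$ is a probability measure on $D$. Put
\[
\sigma=\frac N{p-1}>1,\qquad\theta=2^{-\frac p{\sigma-1}}<1,\qquad C=\frac{2^{p(\sigma+1)}}\theta.
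\]
Fix $x\in E$. For $j\ge0$ let $V_j$ be the component of $\{v>1-2^{-j}\}$ that contains $x$, and let $y_j=2^{(j+1)p}\nu(V_j)$. The function $v-1+2^{-j}$ vanishes on $D\cap\partial V_j$. Hence $(v-1+2^{-j})\chi_{V_j}$ belongs to $\F$, and it is at least $2^{-j-1}$ on $V_{j+1}$. Since $R(V_j)\ge R(\{v>0\})>T-\tau$, Lemma~\ref{lem:series} yields
\begin{equation}\label{eq:gain}
R(V_{j+1})-T+\tau\ge\tau\,y_j^{-\frac1{p-1}}.
\end{equation}
All the sets $V_j$ contain one fixed ball around $x$. So the left-hand side is bounded in $j$, and $\inf_jy_j>0$.

We claim that $y_j^\sigma\le C\nu(V_{j+1})$ for some $j$. If not, then
\[
y_{j+1}<C^{-1}2^{(j+2)p}y_j^\sigma\quad\text{for all }j\ge0 .
\]
We have $y_0\le2^p$. If $y_j\le2^p\theta^j$, then $2^{p}\theta^{\sigma-1}=1$ gives
\[
y_{j+1}\le C^{-1}2^{p(\sigma+2)}\theta^j=2^p\theta^{j+1}.
\]
Hence $y_j\to0$. This contradiction proves the claim.

Choose such a $j$ and put $U(x)=V_{j+1}$. By \eqref{eq:gain},
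\[
\Big(\frac{\tau}{R(U(x))-T+\tau}\Big)^N\le y_j^\sigma\le C\nu(U(x)).
\]
Any two of the sets $U(x)$, $x\in E$, are nested or disjoint. Each is properly contained in only finitely many others, since these are components at lower levels. The maximal ones are therefore disjoint and cover $E$. We sum the last inequality over them.
\end{proof}

To treat the limiting and the subcritical case together, we fix $\kappa>0$ and put
\[
h(t):=e^{-\kappa t}\quad\text{if }p\ge n,\qquad h(t):=t^{-\frac{p-1}{n-p}}\quad\text{if }p<n .
\]
The two-point estimate $|x-y|\le c\,h(R(x,y))$ is equivalent to
\begin{equation}\label{eq:P}
\diam K\le c\,h(R(K))\quad\text{for every path }K\subset D.
\end{equation}
If \eqref{eq:P} holds, then it holds for every subdomain $K$ as well, because two points of $K$ lie on a path in $K$.

\begin{corollary}\label{cor:content}
Assume \eqref{eq:P} and let $(n-p)_+<\beta\le n$. Then
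\[
\Ha^\beta_\infty(E)\le c\,h(R(E))^\beta\quad\text{for every }E\subset D.
\]
\end{corollary}

\begin{proof}
Let $p\ge n$. As $D$ is bounded, we may assume that $R(E)>1$. We use Theorem~\ref{thm:dec} with $\tau=1$ and $N=p$, and write $z_i=R(U_i)-T+1$. Then
\[
\sum_i(\diam U_i)^\beta\le c\,e^{-\beta\kappa T}\sum_ie^{-\beta\kappa z_i}\le c\,e^{-\beta\kappa T}\sum_iz_i^{-p}\le c\,h(T)^\beta.
\]
If $p<n$, we take $\tau=T/2$ and $N=\beta\frac{p-1}{n-p}>p-1$, and obtain
\[
\sum_i(\diam U_i)^\beta\le c\sum_iR(U_i)^{-N}\le c\,T^{-N}=c\,h(T)^\beta.
\]
In both cases we let $T\to R(E)$.
\end{proof}

For $n-1<p\le n$ the estimate with $\beta=n$ already implies \eqref{eq:P}, although a path may have measure zero.

\begin{lemma}\label{lem:diam}
Let $n-1<p\le n$. If $|G|\le c\,h(R(G))^n$ for all open sets $G\subset D$, then \eqref{eq:P} holds.
\end{lemma}

\begin{proof}
Let $K$ be a path and $0<T<R(K)$. If $p=n$, we may assume that $T>1$, since $D$ is bounded, and we put $\tau=1$ and $\sigma=2n+1$. If $p<n$, we put $\tau=T/2$ and $\sigma=n/(n-p)$. In both cases $\theta=(1+n-p)/2$ satisfies
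\[
n-p<\theta<1,\qquad\theta(\sigma-1)\ge p.
\]
Let $\varrho=h(T)$. It suffices to show that $\diam K\le c\varrho$.

The function $v$ given by Lemma~\ref{lem:split} for $E=K$ satisfies
\begin{equation}\label{eq:v}
\|\nabla v\|_p^p\le c\varrho^{n-p},\qquad|\{v>0\}|\le c_0\varrho^n .
\end{equation}
Suppose that $0\le w\in\F$ vanishes on $\{v=0\}$, and that $w\ge1$ on an open set $G\ne\emptyset$. Lemma~\ref{lem:series} gives $R(G)\ge T-\tau+\|\nabla w\|_p^{-p'}$, and hence
\begin{equation}\label{eq:local}
|G|\le c\varrho^n\big(\varrho^{p-n}\|\nabla w\|_p^p\big)^\sigma .
\end{equation}
Here we dropped the term $T-\tau$ if $p<n$, and used $\exp(-n\kappa z^{-n'})\le cz^{n\sigma}$ if $p=n$. From now on we use only \eqref{eq:v} and \eqref{eq:local}. They are invariant under dilations, so we may assume that $\varrho=1$.

Suppose that $\diam K\ge M^{p+1}$, where $M$ is a large constant. By Lemma~\ref{lem:point} there is $x\in K$ with
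\[
\int_{D\cap B(x,r)}|\nabla v|^p\,dy\le c\,rM^{-p-1}\quad\text{for all }r>0.
\]
For $j\ge0$ put
\[
\rho_j=2^{-j}M,\quad t_j=1-2^{-j(1-\theta)/p},\quad G_j=\{v>t_j\}\cap B(x,\rho_j),\quad b_j=\rho_j^{-p}|G_j|.
\]
Let $\eta_j$ be a $2/\rho_j$-Lipschitz function with values in $[0,1]$ which equals $1$ on $B(x,\rho_{j+1})$ and $0$ outside $B(x,\rho_j)$. The function
\[
w_j=\eta_j\min\Big\{1,\frac{(v-t_j)_+}{t_{j+1}-t_j}\Big\}
\]
equals $1$ on $G_{j+1}$, vanishes outside $G_j$, and has $\|\nabla w_j\|_p^p\le c(2^{-j\theta}M^{-p}+b_j)$. By \eqref{eq:local},
\[
b_{j+1}\le c_12^{jp}M^{-p}\big(2^{-j\theta}M^{-p}+b_j\big)^\sigma.
\]
We have $b_0\le c_0M^{-p}$. If $b_j\le c_02^{-j\theta}M^{-p}$, then $p-\theta\sigma\le-\theta$ gives
\[
b_{j+1}\le c_1(1+c_0)^\sigma M^{-p\sigma}\,2^{-j\theta}M^{-p}\le c_02^{-(j+1)\theta}M^{-p},
\]
once $M$ is large in terms of $c_0$, $c_1$, $n$ and $p$. So $b_j\le c_02^{-j\theta}M^{-p}$ for all $j$. But $v=1$ near $x$, and thus $b_j=\omega_n\rho_j^{n-p}$ for large $j$. This contradicts $\theta>n-p$. Hence $\diam K<M^{p+1}$.
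\end{proof}

\section{Exponential integrability}

We need Moser's one-dimensional lemma \cite{Mo}: if $p\ge2$ and $w$ is non-decreasing and locally absolutely continuous on $[0,\infty)$, with $w(0)=0$ and $\int_0^\infty(w')^p\,dz\le1$, then
\begin{equation}\label{eq:moser}
\int_0^\infty a\,e^{a(w(z)^{p'}-z)}\,dz\le c(p)\quad\text{for every }a>0.
\end{equation}
The general case follows from the case $a=1$ by scaling. The next lemma is Maz'ya's capacitary form of this estimate, see \cite{Ma1,Ma2}. We include a proof in our setting.

\begin{lemma}\label{lem:mazya}
Let $p\ge2$, $a>0$, and let $u\in\F$ satisfy $\|\nabla u\|_p\le1$. Then
\[
\int_0^\infty e^{-aR(\{|u|>t\})}\,d\big(e^{at^{p'}}\big)\le c(p).
\]
\end{lemma}

\begin{proof}
The function $\psi(t)=R(\{|u|>t\})$ is non-decreasing, and $\psi(t)\ge t^{p'}$. Put $w(z)=\inf\{t\ge0:\psi(t)\ge z\}$, so that $w(0)=0$. If $w(z_1)<t_1<t_2<w(z_2)$, then $\psi(t_2)-\psi(t_1)\le z_2-z_1$. We apply Lemma~\ref{lem:series} to $\min\{(|u|-t_1)_+,t_2-t_1\}$ and let $t_i\to w(z_i)$. This gives
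\[
\frac{(w(z_2)-w(z_1))^p}{(z_2-z_1)^{p-1}}\le\int_{\{w(z_1)<|u|<w(z_2)\}}|\nabla u|^p\,dx\quad\text{for }0\le z_1<z_2.
\]
The sum of the right-hand sides over any partition is at most $1$. By F.~Riesz's criterion $w$ is locally absolutely continuous and $\int_0^\infty(w')^p\,dz\le1$. Now $e^{-a\psi(t)}=\int_{\psi(t)}^\infty ae^{-az}\,dz$, and $\psi(t)<z$ implies $t\le w(z)$. The claim follows from Fubini's theorem and \eqref{eq:moser}.
\end{proof}

At the critical constant we can afford a bounded error in $|u|^{p'}$, but not in $u$. So the passage from $\F$ to general functions needs some care.

\begin{lemma}\label{lem:mean}
Let $p>n-1$ and assume \eqref{eq:P}. If $u$ is locally Lipschitz and $\|\nabla u\|_p\le1$, then $u\in L^1(D)$ and
\[
|u-u_A|^{p'}\le c+\max_{1\le i\le4}f_i^{p'}\quad\text{in }D.
\]
Here $f_i\ge0$, $\|\nabla f_i\|_p\le1$, and each $f_i$ belongs to $\F$ or is a translate of a compactly supported member of $\F$.
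\end{lemma}

\begin{proof}
If $f\in\F$ and $\|\nabla f\|_p\le1$, then Corollary~\ref{cor:content} gives $|\{|f|>t\}|\le c\,h(t^{p'})^n$. Hence $\|f\|_1\le c$. Let $\eta$ be a Lipschitz function with $\eta=1$ on $B$ and $\eta=0$ outside $2B$. For a locally Lipschitz $w\in L^1_p(D)$ we have $(1-\eta)(w-w_B)\in\F$. Together with the Poincar\'e inequality on $2B$ this shows that $\|w-w_B\|_1\le c\|\nabla w\|_p$. Thus $w\in L^1(D)$ and
\begin{equation}\label{eq:means}
|w_A-w_{2B\setminus B}|\le c\|\nabla w\|_p.
\end{equation}

Now put
\[
t=\min_{r_0\le r\le2r_0}\ \max_{\partial B(x_0,r)}u,\qquad w=\min\{u,t\},\qquad v=(u-t)_+.
\]
The function $w$ takes the value $t$ on each sphere $\partial B(x_0,r)$, $r_0\le r\le2r_0$. Since $p>n-1$, Morrey's inequality on these spheres, integrated in $r$, gives $t-w_{2B\setminus B}\le c\|\nabla w\|_p$. By \eqref{eq:means},
\[
t-u_A\le t-w_A\le c\|\nabla w\|_p .
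\]
Since $\|\nabla v\|_p^p+\|\nabla w\|_p^p\le1$, H\"older's inequality yields
\[
(u-u_A)_+\le v+c\|\nabla w\|_p\le\big(f^{p'}+c^{p'}\big)^{1/p'},\qquad f:=v/\|\nabla v\|_p.
\]
The function $v$ vanishes on one of the spheres. In particular $v\equiv0$ if $\|\nabla v\|_p=0$, and then we take $f=0$. Let $f_1$ and $f_2$ be the parts of $f$ outside and inside that sphere. Then $f_1\in\F$. The translate of $f_2$ by a vector of length $3r_0$ vanishes on $B$ and has compact support in $6B$. The same argument for $-u$ gives $f_3$ and $f_4$.
\end{proof}

\begin{theorem}\label{thm:suff}
Let $p\ge n$, and assume that $|x-y|\le c\,e^{-\kappa R_p(x,y)}$ for all $x,y\in D$. Let $\beta:\Rn\to(0,n]$ be $\log$-H\"older continuous with $b:=\inf\beta>0$. Then
\[
\int_D\exp\big(\beta(x)\kappa|u(x)-u_A|^{p'}\big)\,d\Ha^{\beta(\cdot)}_\infty\le c
\]
for all $u\in L^1_p(D)$ with $\|\nabla u\|_p\le1$.
\end{theorem}

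\begin{proof}
We begin with the constant dimension $b$. If $f\in\F$ and $\|\nabla f\|_p\le1$, then Corollary~\ref{cor:content} and Lemma~\ref{lem:mazya} give
\[
\int_De^{b\kappa|f|^{p'}}\,d\Ha^b_\infty=\Ha^b_\infty(D)+\int_0^\infty\Ha^b_\infty(\{|f|>t\})\,d\big(e^{b\kappa t^{p'}}\big)\le c.
\]
The content $\Ha^b_\infty$ is translation invariant. So Lemma~\ref{lem:mean} and the approximation described in Section 2 prove the theorem for $\beta\equiv b$.

For variable $\beta$ let $E_j=\{x\in D:\kappa|u(x)-u_A|^{p'}\ge j\}$, $j=0,1,\dots$. By the constant case, $\sum_je^{bj}\Ha^b_\infty(E_j)\le c$. Hence each $E_j$ can be covered by balls $B_{ij}=B(x_{ij},r_{ij})$ so that
\[
\sum_{i,j}(e^jr_{ij})^b\le c.
\]
In particular $r_{ij}\le ce^{-j}$, and thus $j|\beta(x)-\beta(x_{ij})|\le c$ on $B_{ij}$. It follows that the integrand is at most $c_1e^{j\beta(x_{ij})}$ on $B_{ij}\cap(E_j\setminus E_{j+1})$. The set where the integrand exceeds $t$ is therefore covered by those $B_{ij}$ for which $c_1e^{j\beta(x_{ij})}>t$. Integrating in $t$, we bound the Choquet integral by
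\[
c_1\sum_{i,j}(e^jr_{ij})^{\beta(x_{ij})}\le c\sum_{i,j}(e^jr_{ij})^b\le c.\qedhere
\]
\end{proof}

For the converse we return from the normalisation by $u_A$ to the resistance, again without changing $\kappa$.

\begin{lemma}\label{lem:nec}
Let $0<\beta\le n$, and assume that
\[
\Ha^\beta_\infty(\{|u-u_A|>t\})\le c\,e^{-\beta\kappa t^{p'}}
\]
for all $t>0$ and all bounded locally Lipschitz $u$ with $\|\nabla u\|_p\le1$. Then $\Ha^\beta_\infty(E)\le c\,e^{-\beta\kappa R(E)}$ for every $E\subset D$.
\end{lemma}

\begin{proof}
By \eqref{eq:leb} we have $\|u-u_A\|_{2p'}\le c\|\nabla u\|_p$ for bounded $u\in\F$. Restricting the integral to $B$ we see that $|u_A|\le c\|\nabla u\|_p$. Hence $\|u\|_{2p'}\le c\|\nabla u\|_p$, and so $|G|\le cR(G)^{-2}$ for open sets $G\subset D$.

Let $E\ne\emptyset$, and let $J$ be an integer with $1\le J<R(E)$. We apply Lemma~\ref{lem:split} $J$ times with $\tau=1$. This gives $v_1,\dots,v_J\in\F$, with values in $[0,1]$, such that $v_1=1$ on $E$, $v_{j+1}=1$ on $\{v_j>0\}$, and
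\[
\|\nabla v_j\|_p=1,\qquad R(\{v_j>0\})>J-j.
\]
The sets $\{0<v_j<1\}$ are disjoint. So $u=v_1+\dots+v_J$ satisfies $\|\nabla u\|_p^p=J$, and $u=J$ on $E$. Moreover,
\[
0\le u_A\le\frac1{|A|}\Big(|D|+c\sum_{k=1}^\infty k^{-2}\Big)=:c_0 .
\]
If $J>c_0$, then on $E$
\[
\Big(\frac{u-u_A}{\|\nabla u\|_p}\Big)^{p'}\ge J\Big(1-\frac{c_0}J\Big)^{p'}\ge J-p'c_0.
\]
The assumption gives $\Ha^\beta_\infty(E)\le ce^{-\beta\kappa J}$ for all integers $J$ with $c_0<J<R(E)$. Since $\Ha^\beta_\infty(D)<\infty$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (d) implies (c) by Theorem~\ref{thm:suff}. The choice $\beta\equiv n$ in (c) gives (a), and (a) gives (b) with $\beta=n$ by Chebyshev's inequality. Assume (b). By Lemma~\ref{lem:nec} and \eqref{eq:leb} we have $|G|\le ce^{-n\kappa R(G)}$ for all open $G\subset D$. Now Lemma~\ref{lem:diam} gives (d).
\end{proof}

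\begin{remark}
If $\beta\le1$, then $\Ha^\beta_\infty(K)\ge(\frac12\diam K)^\beta$ for every path $K$. So Lemma~\ref{lem:nec} shows that the hypothesis of Theorem~\ref{thm:suff} is necessary also for $p>n$: it follows from the conclusion for a single constant $\beta\in(0,1]$.
\end{remark}

\section{Applications to non-smooth domains}

We start with plane domains. We use Gr\"otzsch's estimate \cite{LV} in the following form. If a path $K$ joins two points $z$ and $w$, and a function in $W^{1,2}_0(B(z,r))$ is continuous near $K$ and at least $1$ on $K$, then its Dirichlet integral is at least $2\pi/\log(4r/|z-w|)$.

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
Put $\kappa=a/\beta$ and $\alpha=\kappa/\pi$. By Theorem~\ref{thm:main} we must show that \eqref{eq:P}, with $p=n=2$, holds if and only if $\varphi$ is $\alpha$-H\"older continuous. We choose $B$ with centre $\varphi(0)$. By conformal invariance, resistances can be computed in the unit disc $\DD$ relative to $B'=\varphi^{-1}(B)$. Fix $\ve>0$ with $B(0,\ve)\subset B'\subset B(0,1-\ve)$.

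Let $K\subset\DD$ be a path and let $u$, $0\le u\le1$, be a test function for it. Reflection in the unit circle doubles the Dirichlet integral of $u$ and gives a function supported in $\overline{B(0,1/\ve)}$. Gr\"otzsch's estimate with $r=2/\ve$ yields
\[
R(\varphi(K))\le\frac1\pi\log\frac8{\ve\diam K}.
\]
If $\varphi$ is $\alpha$-H\"older continuous, then $\diam\varphi(K)\le c(\diam K)^\alpha\le ce^{-\kappa R(\varphi(K))}$, which is \eqref{eq:P}.

Conversely, assume \eqref{eq:P}. Let $z\in\DD$ satisfy $\delta:=1-|z|<\ve/2$, and put $\zeta=z/|z|$ and $\Lambda=\log(\ve/(2\delta))$. The function $w\mapsto\min\{\Lambda,\log_+(\ve/|w-\zeta|)\}$ vanishes on $B'$ and equals $\Lambda$ on $U=B(z,\delta/2)$. Its Dirichlet integral over $\DD$ is at most $\pi\Lambda$, since $\DD$ lies in a half-plane whose boundary contains $\zeta$. Thus $R(\varphi(U))\ge\Lambda/\pi$, and Cauchy's estimate gives
\[
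\delta|\varphi'(z)|\le2\diam\varphi(U)\le c\,\delta^\alpha .
\]
The maximum principle for $\varphi'$ excludes $\alpha>1$. For $\alpha\le1$ this bound implies $\alpha$-H\"older continuity, by the theorem of Hardy and Littlewood.
\end{proof}

The next definition is that of \cite[Definition 5.1]{HH} with constant $s$.

\begin{definition}\label{def:john}
Let $s\ge1$ and $\lambda>0$. A bounded domain $D$ is an \emph{$s$-John domain with constant $\lambda$} if there are $x_0\in D$ and $L>0$ with the following property. For every $x\in D$ there is a curve $\gamma:[0,\ell]\to D$ from $x$ to $x_0$, parametrised by arc length, with $\ell\le L$ and $\dist(\gamma(t),\partial D)\ge\lambda t^s$ for all $t$.
\end{definition}

A chain of balls loses a factor in the constant. We use instead the sharp isoperimetric inequality in a ball \cite{BS,Ma2}: a set which fills half of a ball of radius $r$ has perimeter at least $\omega_{n-1}r^{n-1}$ inside the ball. The volume estimate in the proof below is a form of Hotelling's bound for tubes \cite{Ho}.

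\begin{lemma}\label{lem:tube}
Let $\gamma:[a,b]\to\Rn$ be $1$-Lipschitz, and let $r:[a,b]\to(0,\infty)$ be Lipschitz and non-decreasing. Assume that the balls $B_t=B(\gamma(t),r(t))$ lie in $D$, and let $W$ be their union. Let $u$ be locally Lipschitz in $D$, with $u\ge m_1$ on at least half of $B_a$ and $u\le m_2$ on at least half of $B_b$. Then
\[
\omega_{n-1}(m_1-m_2)\le I^{1/p'}\|\nabla u\|_{L^p(W)},
\]
where
\[
I=\omega_nr(a)^{\frac{p-n}{p-1}}+\int_a^br(t)^{-\frac{n-1}{p-1}}\big(\omega_{n-1}+n\omega_nr'(t)\big)\,dt.
\]
\end{lemma}

\begin{proof}
Put $g=\sup_tr(t)^{1-n}\chi_{B_t}$. Let $m_2<m<m_1$. By continuity the set $\{u>m\}$ fills exactly half of some $B_t$. So the surface integral of $g$ over $\{u=m\}$ is at least $\omega_{n-1}$. The coarea formula gives
\[
\omega_{n-1}(m_1-m_2)\le\int_Wg|\nabla u|\,dx,
\]
and it remains to show that $\int g^{p'}\,dx\le I$.

By monotone convergence we may restrict the supremum to a partition $a=t_0<\dots<t_k=b$. Then $g(y)=r(t_i)^{1-n}$, where $i$ is the least index with $y\in B_{t_i}$. Translating a ball of radius $\rho$ by a distance $d$ adds at most the volume $\omega_{n-1}\rho^{n-1}d$. Hence
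\[
|B_{t_i}\setminus B_{t_{i-1}}|\le r(t_i)^{n-1}\big(\omega_{n-1}(t_i-t_{i-1})+n\omega_n(r(t_i)-r(t_{i-1}))\big).
\]
We multiply by $r(t_i)^{(1-n)p'}$ and sum over $i\ge1$. As $r$ is non-decreasing, the sum is at most the integral in $I$. The ball $B_a$ contributes the first term of $I$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:sjohn}]
We centre $B$ at the point $x_0$ of Definition~\ref{def:john}. By Theorem~\ref{thm:suff} it suffices to prove \eqref{eq:P}.

For $x\in D$ extend its curve $\gamma$ to $[0,2L]$ by the value $x_0$. Put $r(t)=\min\{\lambda t^s,r_0\}$. Then $B_t\subset D\cap B(x,ct)$ and $B_{2L}\subset B$. We have $\frac{n-1}{p-1}=\frac1s<1$, and so for $0<a<b\le2L$
\[
\omega_{n-1}^{-p'}I\le\omega_{n-1}^{-\frac1{p-1}}\lambda^{-\frac1s}\log\frac ba+c=\frac1\kappa\log\frac ba+c.
\]
Thus Lemma~\ref{lem:tube} takes the form
\begin{equation}\label{eq:tube}
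m_1-m_2\le\Big(\frac1\kappa\log\frac ba+c\Big)^{1/p'}\|\nabla u\|_{L^p(D\cap B(x,cb))}.
\end{equation}

Let $K$ be a path with $\delta:=\diam K>0$, and note that $\delta<2L$. Let $\tau$ be a large constant. We may assume that $R(K)>\tau$. For $\tau<T<R(K)$ take $v$ from Lemma~\ref{lem:split}, and take $x\in K$ from Lemma~\ref{lem:point} for the measure $|\nabla v|^p\,dy$. Let $m(t)$ be a median of $v$ on the ball $B_t$ associated with this $x$. By \eqref{eq:tube},
\[
m(2^{-j-1}\delta)-m(2^{-j}\delta)\le c\,2^{-j/p}\|\nabla v\|_p=c\,2^{-j/p}\tau^{-1/p'},\qquad j\ge0.
\]
Since $m(t)=1$ for small $t$, summation gives
\begin{equation}\label{eq:median}
m(\delta)\ge1-c\,\tau^{-1/p'}.
\end{equation}
We fix $\tau$ so large that the right-hand side is positive. Then $v>0$ on at least half of $B_\delta$. Now we apply \eqref{eq:tube} with $a=\delta$, $b=2L$, $m_1=1$ and $m_2=0$ to an arbitrary test function for $\{v>0\}$. We obtain
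\[
T-\tau<R(\{v>0\})\le\frac1\kappa\log\frac{2L}\delta+c.
\]
Hence $\delta\le ce^{-\kappa T}$, and we let $T\to R(K)$.
\end{proof}

The following example completes the proof of Theorem~\ref{thm:sjohn}.

\begin{example}
Choose $t_*>0$ with $\lambda t_*^{s-1}\le\frac14$, put $t_j=t_*e^{-j!}$, and let
\[
D=\bigcup_{0<t\le t_*}B(te_1,\lambda t^s)\ \cup\ \bigcup_{j\ge2}Q_j,\qquad Q_j=B(t_je_1,t_j/4).
\]
From a point of any of these balls we move radially to its centre, and then along the axis to $t_*e_1$. On the first segment, after time $t$, the distance to $\partial D$ is at least $t\ge\lambda t^s$. On the second segment we reach $te_1$ in time at most $t$. So $D$ is an $s$-John domain with constant $\lambda$.

For large $j$ let $\Lambda_j=\log(t_{j-1}/(4t_j))=(1+o(1))\log(1/t_j)$ and
\[
u_j(x)=\min\Big\{\Lambda_j,\log_+\frac{t_{j-1}}{2x_1}\Big\}.
\]
For $2t_j<x_1<t_{j-1}/2$ the cross-section of $D$ has radius $(1+o(1))\lambda x_1^s$. Therefore $\|\nabla u_j\|_p^p=(1+o(1))\kappa^{p-1}\Lambda_j$. Also $0\le(u_j)_A\le c\Lambda_jt_{j-1}^n\to0$. On $Q_j$ we thus have
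\[
\Big(\frac{|u_j-(u_j)_A|}{\|\nabla u_j\|_p}\Big)^{p'}=\frac{1+o(1)}\kappa\log\frac1{t_j},
\]
while $\Ha^\beta_\infty(Q_j)\ge(t_j/4)^\beta$ by \eqref{eq:leb}. Hence $\kappa$ cannot be increased, and no power larger than $p'$ is possible with any positive constant.

Finally, let $1\le q<p$. The function $\min\{1,(2-x_1/(2t_j))_+\}$ equals $1$ on $Q_j$, its average over $A$ tends to zero, and the $L^q$-norm of its gradient is at most $ct_j^{(p-q)/q}$. So no exponential estimate holds on the unit ball of $L^1_q(D)$.
\end{example}

On John domains, that is, for $s=1$, the best constant can be read from balls.

\begin{theorem}\label{thm:john}
Let $D$ be a $1$-John domain with constant $\lambda$, and let $B$ be centred at $x_0$. The conditions of Theorem~\ref{thm:main} hold for a given $\kappa$ if and only if
\[
\rho\le c\,e^{-\kappa R_n(B(z,\rho))}\quad\text{whenever }B(z,2\rho)\subset D.
\]
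They always hold for $\kappa_1:=\lambda\,\omega_{n-1}^{n/(n-1)}/(\omega_{n-1}+n\omega_n\lambda)$.
\end{theorem}

\begin{proof}
For $s=1$ and $p=n$ we have $r'(t)/r(t)\le1/t$, and Lemma~\ref{lem:tube} gives \eqref{eq:tube} with $\kappa_1$ in place of $\kappa$. The rest of the proof of Theorem~\ref{thm:sjohn} is unchanged and gives the last claim.

The ball condition is necessary, since \eqref{eq:P} extends to subdomains. Assume that it holds, and follow the same proof up to \eqref{eq:median}. Write $B_\delta=B(z,2\rho)$, so that $\delta\le c\rho$ and $2\rho\le r_0$. By Morrey's inequality on spheres and the Poincar\'e inequality on $B_\delta$, there is a sphere $S=\partial B(z,\rho')$, $\rho<\rho'<2\rho$, on which
\[
|v-m(\delta)|\le c\|\nabla v\|_n=c\,\tau^{-1/n'}.
\]
For large fixed $\tau$ we get $S\subset\{v>0\}$. The ball $B$ does not meet $S$ and has a larger radius, so it lies outside $S$. A test function that equals $1$ on $\{v>0\}$ can therefore be replaced by $1$ inside $S$. Hence $R(B(z,\rho))\ge R(\{v>0\})>T-\tau$, and $\delta\le c\rho\le ce^{-\kappa T}$. This proves \eqref{eq:P}.
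\end{proof}

\begin{remark}
We do not claim that $\kappa_1$ is optimal among all $1$-John domains with constant $\lambda$. We do not know whether a circular cone is extremal in this class.
\end{remark}

We close with the subcritical case. In the plane it covers all $1<p<2$.

\begin{theorem}[Sobolev--Poincar\'e inequality]\label{thm:SP}
Let $D$ be any bounded domain in $\Rn$ and let $n-1<p<n$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\|u-u_A\|_{np/(n-p)}\le c\|\nabla u\|_p$ for all $u\in L^1_p(D)$.
\item[(b)] For every $\beta\in(n-p,n]$, with $q=\beta p/(n-p)$, and all $u\in L^1_p(D)$,
\[
\Big(\int_D|u-u_A|^q\,d\Ha^\beta_\infty\Big)^{1/q}\le c\|\nabla u\|_p .
\]
\item[(c)] $|x-y|^{n-p}\le c\capa_p(K)$ whenever the path $K$ joins $x$ to $y$ in $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). For $u\in\F$, restriction to $B$ gives $|u_A|\le c\|\nabla u\|_p$. Hence $|G|\le c\capa_p(G)^{n/(n-p)}=c\,h(R(G))^n$ for open $G\subset D$. Lemma~\ref{lem:diam} gives \eqref{eq:P}, which is (c).

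Assume (c). By Corollary~\ref{cor:content} we have $\Ha^\beta_\infty(E)\le c\capa_p(E)^{q/p}$. We now use Maz'ya's truncation argument. Let $f\in\F$ with $\|\nabla f\|_p\le1$, and let $a_k$ be the integral of $|\nabla f|^p$ over $\{2^k<|f|<2^{k+1}\}$. Then $\capa_p(\{|f|>2^{k+1}\})\le2^{-kp}a_k$. Since $q>p$,
\[
\int_D|f|^q\,d\Ha^\beta_\infty\le c\sum_{k\in\mathbb Z}2^{kq}\Ha^\beta_\infty(\{|f|>2^{k+1}\})\le c\sum_{k\in\mathbb Z}a_k^{q/p}\le c.
\]
Lemma~\ref{lem:mean}, homogeneity and approximation give (b). Finally, (a) is the case $\beta=n$ of (b).
\end{proof}

\end{document}
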